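# Quasilinear wave systems outside an obstacle in four dimensions: the optimal geometry and the optimal decay of the data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metcalfe and Morgan proved global existence for multiple-speed quasilinear wave systems without a $u^2$ term in $1+4$ dimensions, outside star-shaped obstacles and for small compactly supported data. We determine exactly which obstacles have this property: those whose cutoff resolvent is polynomially bounded. For all of them we also allow infinite-energy data decaying like $|x|^{-1}$, and this rate is optimal. Outside every other obstacle, one explicit quadratic system blows up from arbitrarily small smooth data. For star-shaped obstacles we lower the required regularity to $H^6\times H^5$.

## 1. Results

Let $K\subset\{|x|<1\}\subset\mathbb R^4$ be compact, possibly empty, with smooth boundary and connected complement $\mathcal O$. Write $r=|x|$, $\mathcal O_R=\mathcal O\cap\{r<R\}$, $\partial=(\partial_t,\nabla)$ and $\Box_c=\partial_t^2-c^2\Delta$. For speeds $c_1,\dots,c_M>0$, consider
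$$
\begin{cases}\Box_{c_I}u^I=Q^I:=A^I(u,\partial u)+B^{IJ,\mu\nu}(u,\partial u)\,\partial_\mu\partial_\nu u^J,& t\ge0,\ x\in\mathcal O,\\ u|_{\partial K}=0,\qquad (u,\partial_tu)|_{t=0}=(f,g).\end{cases}\tag{1.1}
$$
We abbreviate this as $\Box u=A+B\partial^2u$. The system is *admissible* if $A,B$ are smooth, $A$ vanishes to second order at $0$, $B(0)=0$, and
$$B^{IJ,\mu\nu}=B^{JI,\mu\nu}=B^{IJ,\nu\mu},\qquad \partial_u^2A(0,0)=0 .$$
Data and solutions are always smooth up to the boundary, and data satisfy the compatibility conditions of all orders.

### Previous results

For admissible scalar equations, small data global existence is due to Hörmander [H] when $K=\emptyset$, and to Metcalfe–Sogge [MS5] when $K$ is star-shaped. To my knowledge, the best result for general admissible systems is that of Metcalfe–Morgan [MM]. It requires a star-shaped obstacle and compactly supported data that are small in $H^N$, $N\ge12$.

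For more general obstacles, Metcalfe–Sogge [MS2] proved global existence when $Q$ depends only on derivatives of $u$. Helms–Metcalfe [HM] allowed any quadratic $Q$ and obtained the lifespan $e^{c/\varepsilon}$. Both use a polynomial rate of local energy decay.

Without an obstacle, finite-energy data of low regularity have been treated for semilinear single-speed systems of Yang–Mills type [St], and for radial solutions of certain scalar equations [LW]. Nonlinear effects of stable trapping were studied numerically in [BCPS].

### New results

Let $\mathcal R(\lambda)=(-\Delta-\lambda^2)^{-1}$, $\operatorname{Im}\lambda>0$, be the Dirichlet resolvent on $\mathcal O$. As an operator on $L^2(\mathcal O_R)$, it extends continuously to $\{\operatorname{Im}\lambda\ge0\}\setminus\{0\}$ and is bounded near $0$, for every $K$ [V, B1].

**Theorem 1.** *The following are equivalent.*

**(a)** *For every $R>1$ there are $C,D$ such that $\|\mathcal R(\lambda)\|_{L^2(\mathcal O_R)\to L^2(\mathcal O_R)}\le C\lambda^D$ for $\lambda\ge1$.*

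**(b)** *There is $N_0$ such that, for every admissible system, all data for which*
$$\varepsilon:=\sum_{|\beta|\le N_0}\sup_{\mathcal O}\Big(\langle r\rangle^{1+|\beta|}|\nabla^\beta f|+\langle r\rangle^{2+|\beta|}|\nabla^\beta g|\Big)\tag{1.2}$$
*is sufficiently small have a unique global solution, and $|u|\le C\varepsilon(1+t+r)^{-1}$.*

**(c)** *For every admissible system and every $R$ there is $N$ such that all data supported in $\{r\le R\}$ and sufficiently small in $H^N\times H^N$ have a global solution.*

*If (a) fails, then (c) fails for the semilinear, single-speed, purely quadratic system (4.1).*

Condition (a) holds for $K=\emptyset$ and for all nontrapping obstacles [V, MSj]. It also holds for unions of strictly convex bodies satisfying Ikawa's conditions [B2]. It fails in the presence of suitable elliptic periodic rays [CP].

**Theorem 2.** *The decay rate in (b) is optimal. Let $\mathfrak m(r)\ge1$ tend to infinity, however slowly, and divide the weights in (1.2) by $\mathfrak m(r)$. Then, for every $K$ and $N_0$, the equation $\Box_1u=2u\,\partial_tu$ has arbitrarily small data without a global solution.*

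The proof of Theorem 1 gives $N_0=90D+316$, where $D\ge0$ is an integer exponent in (a) for $R=4$. This is not optimized and exceeds the regularity in [MM]. In the setting of [MM], the same tools need fewer derivatives than [MM] does.

**Theorem 3.** *Let $K$ be star-shaped with respect to the origin. For every admissible system and every $R$, data supported in $\{r\le R\}$ and sufficiently small in $H^6\times H^5$ have a unique global solution.*

### Method

To prove (b), we let the energy grow like $t^{1/4}$ and also propagate the $\dot H^{3/4}$ norm. For that norm, $t^{1/4}$ is the scale-invariant growth rate. This gives sharp decay where $r\gtrsim t$, and a maximum principle carries the decay to the obstacle. The blow-up comes from resonant forcing of a quasimode.

Several ingredients come from earlier work:

- Cutoff vector fields, arranged in a hierarchy, come from [MS1].
- Obtaining interior decay from the scaling field follows [KS, MTT, MM].
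- Combining fractional energies with trace estimates follows [HMSSZ].
- Integrated local energy decay with derivative loss is used as a black box in [DHRT].
- The link between resolvent growth and quasimodes is classical, see [S], as are harmonic test functions, see [ZH].

## 2. Tools

We use the standard local theory ([DH], [KSS, §9]) in the following form. Compactly supported data with $|f|+|\nabla f|+|g|$ small have a solution on a maximal interval $[0,T_*)$, with bounded support on compact time intervals. If $T_*<\infty$, then either $|u|+|\partial u|$ exceeds a fixed positive threshold, or $\sum_{|\beta|\le6}\|\partial^\beta u(t)\|_2$ is unbounded.

If $u$ is a small solution and $u+w$ is any other solution, then $(\Box-B(u,\partial u)\partial^2)w=O(|w|+|\partial w|)$ on compact sets. The energy inequality in backward cones of speed $2\max c_I$ therefore gives uniqueness and a finite domain of dependence.

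### 2.1 Estimates on $\mathbb R^4$

Let $\Omega$ denote the rotations $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. We use the Hardy, trace and Sobolev inequalities
$$\|r^{-s}h\|_2\lesssim\|h\|_{\dot H^s},\qquad \|h\|_{\dot H^{-s}}\lesssim\|r^sh\|_2\qquad(0\le s<2),\tag{2.1}$$
$$\|\langle r\rangle^{a-1}h\|_2\lesssim\|\langle r\rangle^a\nabla h\|_2\qquad(a>-1),\tag{2.2}$$
$$r^{2-s}\|h(r\,\cdot)\|_{L^2(S^3)}\lesssim\|h\|_{\dot H^s}\quad(\tfrac12<s<2),\qquad \|h\|_{L^\infty(S^3)}\lesssim\|\Omega^{\le2}h\|_{L^2(S^3)}.\tag{2.3}$$
We also have
$$\|ab\|_{\dot H^{-1/4}}\lesssim(\|a\|_\infty+\|r\nabla a\|_\infty)\|b\|_{\dot H^{-1/4}},\qquad \|ab\|_{\dot H^{-1/4}}\lesssim\|a\|_{\dot H^{3/4}}\|rb\|_\infty.\tag{2.4}$$
The first multiplier bound holds on $L^2$ and, by Hardy's inequality, on $\dot H^1$. Interpolation and duality give it on $\dot H^{-1/4}$. The second follows from (2.1).

**Lemma 4.** *Let $\psi$ be smooth and radial, vanish near $0$, and equal $1$ near infinity. For $R>0$,*
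$$\|\psi(x/R)ab\|_{\dot H^{-1/4}}\lesssim R^{-5/4}\min\big(\|\Omega^{\le2}a\|_{\dot H^{3/4}}\|b\|_{\dot H^{-1/4}},\ \|a\|_{\dot H^{3/4}}\|\Omega^{\le2}b\|_{\dot H^{-1/4}}\big).$$

*Proof.* By scaling, take $R=1$. We show that, with two rotations on either factor, the map $(a,b)\mapsto\psi ab$ is bounded
$$\dot H^{s}\times L^2\to L^2\quad(s=\tfrac23,1),\qquad \dot H^1\times\dot H^{-1}\to\dot H^{-1}.$$
The first bound follows from (2.3), using $L^\infty\times L^2$ or $L^\infty_rL^2_\omega\times L^2_rL^\infty_\omega$.

For the second, put $\mathbf b=\nabla\Delta^{-1}b$, so that $\|\Omega^{\le j}\mathbf b\|_2\lesssim\|\Omega^{\le j}b\|_{\dot H^{-1}}$. For $h\in\dot H^1$,
$$\int\psi abh=-\int\mathbf b\cdot(\psi h\nabla a+\psi a\nabla h+ah\nabla\psi).$$
In the first term, $\psi h\in L^\infty_rL^2_\omega$, one of $\mathbf b,\nabla a$ lies in $L^2_rL^\infty_\omega$, and the other lies in $L^2$. The second term is controlled by the first bound with $s=1$. The third is controlled by $\dot H^1\subset L^4$.

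Since $\|\Omega^{\le2}h\|_{\dot H^s}\approx\|(1-\Delta_{S^3})h\|_{\dot H^s}$, the spaces with rotations interpolate like $\dot H^s$. Bilinear complex interpolation with parameter $1/4$ proves the lemma, because $\frac34\cdot\frac23+\frac14=\frac34$. ∎

Fix $\sigma=3/5$. On any interval $[0,T]$, set
$$\|h\|_{\mathcal Y^s}=\|h\|_{L^\infty\dot H^s}+\|\langle r\rangle^{-\sigma}h\|_{L^2\dot H^s}.$$

**Lemma 5.** *If $\Box_cV=F+G$ on $[0,T]\times\mathbb R^4$ and $s\in\{0,-\frac14\}$, then, uniformly in $T$,*
$$\|\partial V\|_{\mathcal Y^s}\lesssim\|\partial V(0)\|_{\dot H^s}+\|F\|_{L^1\dot H^s}+\|\langle r\rangle^\sigma G\|_{L^2\dot H^s}.$$

*Proof.* For $s=0$ this is the classical local energy estimate, see [MM, §2]. Apply it to $|\nabla|^sV$ and use
$$\|\langle r\rangle^ah\|_{\dot H^s}\approx\|\langle r\rangle^a|\nabla|^sh\|_2\qquad(|a|<1,\ |s|\le1).$$
To verify this equivalence, note that $\langle r\rangle^{2a}$ is an $A_2$ weight. Hence the Riesz transforms and $|\nabla|^{iy}$ are bounded on the weighted $L^2$ space, the latter with polynomial growth in $y$. The case $s=1$ then follows from (2.2), the case $s=-1$ by duality, and the rest by analytic interpolation. ∎

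### 2.2 Estimates on $\mathcal O$

Let $w$ be smooth, have bounded support and vanish on $\partial K$. Iterating elliptic regularity for $c^2\Delta w=\partial_t^2w-\Box_cw$ gives, for any real $a$,
$$\sum_{|\beta|\le n}\|\langle r\rangle^a\partial\partial^\beta w\|_2\lesssim\sum_{j\le n}\|\langle r\rangle^a\partial\partial_t^jw\|_2+\sum_{|\beta|\le n-1}\|\langle r\rangle^a\partial^\beta\Box_cw\|_2,\tag{2.5}$$
$$\sum_{|\beta|\le n}\|\partial^\beta w\|_{L^2(\mathcal O_3)}\lesssim\sum_{j\le n+1}\|\partial_t^jw\|_{L^2(\mathcal O_4)}+\sum_{|\beta|\le n-1}\|\partial^\beta\Box_cw\|_{L^2(\mathcal O_4)}.\tag{2.6}$$
Fix a smooth $\zeta(r)\in[0,1]$ equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. Put $\zeta_1(r)=\zeta(r-1)$.

**Lemma 6.** *Assume (a) for $R=4$, with an integer $D\ge0$. Let $w$ be as above on $[0,T]$, with $\Box_cw=F+G$ and $G$ supported in $r\le2$. Then, uniformly in $T$,*
$$\|w\|_{L^2([0,T]\times\mathcal O_4)}\lesssim\sum_{j\le D+1}\sup_{t\le\min(1,T)}\|\partial_t^jw\|_2+\sum_{j\le D}\big(\|\partial_t^jF\|_{L^1L^2\cap L^2L^2}+\|\partial_t^jG\|_{L^2L^2}\big).$$

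*Proof.* We may assume $T\ge1$. Multiply $w$ by a time cutoff that vanishes near $0$ and equals $1$ for $t\ge1$. The errors are controlled by the first sum, so we may assume that $w,F,G$ vanish near $t=0$.

Let $w_0$ be the forward solution of $\Box_cw_0=\zeta F$ on $\mathbb R^4$. Then $w_1=w-\zeta w_0$ satisfies the Dirichlet condition and
$$\Box_cw_1=G_1:=G+(1-\zeta^2)F+c^2[\Delta,\zeta]w_0,$$
where $G_1$ is supported in $r\le2$. By Lemma 5 and (2.2), the right side of the desired estimate controls both $\|w_0\|_{L^2([0,T]\times\mathcal O_4)}$ and $\|G_1\|_{H^D_tL^2_x}$.

Extend $G_1$ past $T$ with compact support and comparable $H^D_tL^2_x$ norm, and extend $w_1$ as the forward solution. It grows at most polynomially in $L^2$, and its Fourier–Laplace transform is $c^{-2}\mathcal R(\lambda/c)\widehat G_1(\lambda)$ for $\operatorname{Im}\lambda>0$. On $\mathcal O_4$ we may let $\operatorname{Im}\lambda\downarrow0$ in distributions, because the cutoff resolvent is locally bounded. Its norm on the real axis is $O(\langle\lambda\rangle^D)$, so Plancherel's theorem finishes the proof. ∎

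## 3. Proof that (a) implies (b)

### 3.1 Vector fields and norms

Take $D$ as in Lemma 6 and set
$$d=D+2,\quad L=2d+3,\quad N=45L-1,\quad N_1=N-d-1,\quad m=\lfloor N/2\rfloor+2,\quad N_0=N+2.$$
Then $N_1\ge44L$ and $m\le N_1-21L$.

Let $S=t\partial_t+r\partial_r$, and let $Z$ range over $t\partial_t+\zeta r\partial_r$ and the fields $\zeta\Omega_{ij}$. These preserve the Dirichlet condition and equal $S,\Omega_{ij}$ for $r\ge2$. Write $Z^\alpha$ for a product of $|\alpha|$ of them. The operator $\Gamma=\partial^\beta Z^\alpha$ has *weight* $|\beta|+L|\alpha|$. Let $|w|_n$ be the sum of $|\Gamma w|$ over all $\Gamma$ of weight at most $n$.

Each $[Z,\partial]$ is a combination of the $\partial$'s with smooth time-independent coefficients, constant for $r\ge2$. The order of the factors therefore does not matter in estimates. An operator of weight at most $N$ containing no $\partial$ has weight at most $44L$, so
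$$|w|_N\lesssim|w|_{N_1}+|\partial w|_N.\tag{3.1}$$

Let $\widehat Z=Z+2$ for the scaling field and $\widehat Z=Z$ for the rotations. By induction,
$$\Box Z^\alpha u=\widehat Z^\alpha Q+G_\alpha,\qquad G_\alpha=\sum_{|\alpha'|<|\alpha|}p_{\alpha\alpha'}(x,\nabla)Z^{\alpha'}u.\tag{3.2}$$
Here the $p_{\alpha\alpha'}$ have order at most two and coefficients supported in $r\le2$.

Until §3.6, assume that the data have compact support. No constant will depend on that support or on the time interval. Put $\tau=1+t$, $\rho=1+t+r$, and split off the tail of the data:
$$u=u_0+v,\qquad u_0=\zeta\big(r/(5\tau)\big)(f+tg).$$
Then $u_0=0$ for $r\le5\tau$, and
$$|\partial^ju_0|_N\lesssim\varepsilon\rho^{-1-j}\quad(j\le2),\qquad \|\rho^{-3}\|_2\lesssim\tau^{-1},\qquad\|r^{1/4}\rho^{-3}\|_2\lesssim\tau^{-3/4}.\tag{3.3}$$

Solve (1.1) for $\partial_t^2u$ and use the absence of $u^2$ terms. By induction on the number of time derivatives, $|\partial^\beta u(0)|\lesssim\varepsilon\langle r\rangle^{-1-|\beta|}$ for $|\beta|\le N+2$. Moreover, the Cauchy data of every $Z^\alpha v$ vanish for $r\ge10$. Hence
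$$|v|_N+|\partial v|_N\lesssim\varepsilon\langle r\rangle^{-3}\qquad\text{at }t=0.\tag{3.4}$$

Let $\kappa=\frac1{16}\min(1,c_1,\dots,c_M)$ and $\mathcal I=\{r\le3+\kappa t\}$. Note that $u=v$ on $\mathcal I$. With suprema over $0\le t\le T<T_*$, define
$$E=\sup\tau^{-1/4}\big\||\partial v|_N\big\|_2,\qquad H=\sup\tau^{-1/4}\sum_{\operatorname{wt}\Gamma\le N_1}\|\partial(\zeta_1\Gamma v)\|_{\dot H^{-1/4}},$$
$$P=\sup\rho\,|u|_{m+1}+\sup_{\mathcal I}\tau\langle r\rangle|\partial u|_m,\qquad Y=\varepsilon+E+H,\qquad X=Y+P.$$
We shall prove that, whenever $X$ is sufficiently small,
$$X\lesssim\delta:=\varepsilon+X^2.\tag{3.5}$$

By (2.3) and (3.3),
$$\big\||u|_{N_1}(t,r\,\cdot)\big\|_{L^2(S^3)}\lesssim Y\rho^{1/4}r^{-5/4}\qquad(r\ge3).\tag{3.6}$$
Sobolev's inequality on $S^3$ for $r\ge3$, and on $\mathcal O_3$ together with (2.2), gives
$$|u|_{N_1-2L}\lesssim Y\rho^{-1}(\rho/\langle r\rangle)^{5/4}\qquad\text{everywhere}.\tag{3.7}$$

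### 3.2 The nonlinear terms

By Taylor's formula, $Q$ is a sum of terms
$$u\,\partial u,\qquad \partial u\,\partial u,\qquad u^3,\qquad u\,\partial^2u,\qquad \partial u\,\partial^2u,$$
with coefficients smooth in $(u,\partial u)$. Apply $\Gamma=\partial^\beta Z^\alpha$, of weight at most $n\le N$, and expand by the Leibniz and chain rules. Apart from a factor receiving the largest weight, all factors are bounded by $|u|_m$. Separating the term in which all of $\Gamma$ falls on $\partial^2u$, we get
$$\partial^\beta\widehat Z^\alpha Q=B\partial^2\Gamma u+O(\mathcal N_n),\qquad \mathcal N_n=|u|_m|\partial u|_n+(|\partial u|_m+|u|_m^2)|u|_n.\tag{3.8}$$

We claim that
$$\|\mathcal N_N\|_2\lesssim X^2\tau^{-3/4}.\tag{3.9}$$
The terms $|u|_{m+1}|\partial u|_N$ and $|u|_m^2|u|_N$, and on $\mathcal I$ also $|\partial u|_m|u|_N$, are bounded by a constant times
$$P\tau^{-1}\big(|\partial v|_N+\langle r\rangle^{-1}|v|_N\big)+P\varepsilon\rho^{-3}.$$
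This satisfies (3.9) by (2.2) and (3.3). By (3.1), it remains to consider $|\partial u|_m|u|_{N_1}$ outside $\mathcal I$, where $r\approx\rho$. By (3.6) and (2.3), its $L^2$ norm there is $\lesssim Y\|\rho^{-1}|\partial u|_{m+2L}\|_2\lesssim X^2\tau^{-3/4}$. This proves (3.9).

### 3.3 Energy and local energy

Let $w_\alpha=Z^\alpha v$. For $0\le k\le44$, put $n_k=N-Lk$ and
$$E_k=\sup\tau^{-1/4}\sum_{|\alpha|=k,\ |\beta|\le n_k}\|\partial\partial^\beta w_\alpha(t)\|_2,$$
$$\Lambda_k=\sup\tau^{-1/4}\sum_{|\alpha|=k,\ |\beta|\le n_k-d}\|\partial^\beta w_\alpha\|_{L^2([0,t]\times\mathcal O_3)},$$
$$\Theta_k=\delta+\sum_{l<k}(E_l+\Lambda_l).$$

Fix $|\alpha|=k$ and write $\Box w_\alpha=F_\alpha+G_\alpha$, where $F_\alpha=\widehat Z^\alpha(Q-\Box u_0)$. By (3.3), (3.8), (3.9) and $|B|\lesssim P/\tau$,
$$\begin{aligned}\|\partial^\beta F_\alpha-B\partial^2\partial^\beta w_\alpha\|_2&\lesssim\delta\tau^{-3/4}&&(|\beta|\le n_k),\\ \|\partial^\beta F_\alpha\|_2&\lesssim\delta\tau^{-3/4}&&(|\beta|\le n_k-1).\end{aligned}\tag{3.10}$$
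Since $n_k+d+3=n_{k-1}-d$, formula (3.2) gives
$$\|\partial^\beta G_\alpha(t)\|_2+\|\partial^\beta G_\alpha\|_{L^2([0,t]\times\mathcal O)}\lesssim\Theta_k\tau^{1/4}\qquad(|\beta|\le n_k+d+1).\tag{3.11}$$

Apply Lemma 6 to $\partial_t^jw_\alpha$ for $j\le n_k-d+1$, noting that $j+D\le n_k-1$. The first sum in that lemma is $O(\varepsilon+E_k)$, by (3.4) and integration in time. With (2.6), we obtain
$$\Lambda_k\lesssim\Theta_k+E_k.\tag{3.12}$$

Next let $j\le n_k$, and pair the equation for $\partial_t^jw_\alpha$ with $\partial_t^{j+1}w_\alpha$. There is no boundary flux. The symmetry and smallness of $B$, the bound $|\partial B|\lesssim P/\tau$, and (3.10) give
$$\|\partial\partial_t^jw_\alpha(t)\|_2^2\lesssim\varepsilon^2+\delta E_k\tau^{1/2}+\Big|\int_0^t\langle\partial_t^jG_\alpha,\partial_t^{j+1}w_\alpha\rangle\,dt'\Big|.$$
In the last integral, move $\min(j+1,d+1)$ time derivatives onto $G_\alpha$. At most $n_k-d$ derivatives remain on $w_\alpha$. By (3.11), the new integral is $O(\Theta_k\Lambda_k\tau^{1/2})$, and the endpoint terms are $O(\Theta_kE_k\tau^{1/2})$.

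Recovering the spatial derivatives by (2.5), we find
$$E_k^2\lesssim\Theta_k^2+\Theta_k(E_k+\Lambda_k).$$
Together with (3.12), this gives $E_k+\Lambda_k\lesssim\Theta_k$. By induction on $k$,
$$E\lesssim\delta,\qquad\big\||v|_{N_1+1}\big\|_{L^2([0,t]\times\mathcal O_3)}\lesssim\delta\tau^{1/4}.\tag{3.13}$$

### 3.4 The scale-invariant estimate

We first prove
$$\|\zeta_1\Gamma Q\|_{\dot H^{-1/4}}\lesssim X^2\tau^{-3/4}\qquad(\operatorname{wt}\Gamma\le N_1).\tag{3.14}$$
In the quadratic part of $Q$, substitute $\partial_t^2u^J=c_J^2\Delta u^J+Q^J$. Then $Q=Q_2+Q_3$. Here $Q_2$ is a linear combination of products $(\partial^iu)(\nabla^j\partial u)$ with $i,j\le1$, and $Q_3$ is a smooth function of $\partial^{\le2}u$ vanishing to third order.

*Cubic terms.* By (3.1),
$$|\Gamma Q_3|\lesssim P^2\rho^{-2}\big(|v|_{N_1}+|\partial v|_N+\varepsilon\rho^{-1}\big).$$
By (2.1), $\|r^{-3/4}\zeta_1|v|_{N_1}\|_2\lesssim H\tau^{1/4}$. Hence $\|r^{1/4}\zeta_1\Gamma Q_3\|_2\lesssim X^2\tau^{-3/4}$, which suffices by (2.1).

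*Quadratic terms.* For $r\ge2$, $\Gamma Q_2$ is a linear combination of products $(\partial^i\Gamma_1u)(\nabla^j\partial\Gamma_2u)$ with $\operatorname{wt}\Gamma_1+\operatorname{wt}\Gamma_2\le N_1$. Call a factor *low* if its operator $\Gamma_1$ or $\Gamma_2$ has weight at most $N_1/2$. At least one factor is low.

We may replace $\zeta_1$ by $\zeta_1^2$. The error is supported in $r\le3$, where the low factor is $O(P/\tau)$ and the other has $L^2$ norm $O(E\tau^{1/4})$.

According to $u=u_0+v$, write
$$\zeta_1\partial^i\Gamma_1u=a_0+a_1,\qquad\zeta_1\nabla^j\partial\Gamma_2u=b_0+b_1.$$
Then
$$|a_0|+\rho|\nabla a_0|+\rho|b_0|\lesssim\varepsilon/\rho,\qquad\|a_1\|_{\dot H^{3/4}}+\|b_1\|_{\dot H^{-1/4}}\lesssim X\tau^{1/4}.\tag{3.15}$$
For $i=0$ or $j=0$, the corresponding bound comes from $H$. For $i=1$ or $j=1$, it comes from $E$ and $H^1\subset\dot H^{3/4}$. Terms containing $\nabla\zeta_1$ are controlled by $E$. Since $N_1/2+2L\le N_1$, the second bound in (3.15) persists after two rotations are applied to the low factor.

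The products $a_0b_0$, $a_0b_1$ and $a_1b_0$ satisfy (3.14) by (2.1), (2.4) and (3.3).

For $a_1b_1$, choose $\psi$ as in Lemma 4 with $\psi=1$ for $r\ge\kappa$. That lemma gives
$$\|\psi(x/\tau)a_1b_1\|_{\dot H^{-1/4}}\lesssim\tau^{-5/4}X^2\tau^{1/2}=X^2\tau^{-3/4}.$$
The cutoff $\chi=1-\psi(x/\tau)$ is supported in $\mathcal I$. If $a_1$ is low, then $|\chi a_1|+r|\nabla(\chi a_1)|\lesssim P/\tau$. If $b_1$ is low, then $r|\chi b_1|\lesssim P/\tau$. In both cases (2.4) bounds $\chi a_1b_1$ as required. This proves (3.14).

Now, for $\Gamma=\partial^\beta Z^\alpha$ of weight at most $N_1$,
$$\Box_{c_I}(\zeta_1\Gamma v^I)=\zeta_1\partial^\beta F_\alpha^I-c_I^2[\Delta,\zeta_1]\Gamma v^I\qquad\text{on }\mathbb R^4.$$
Apply Lemma 5 with $s=-1/4$. The data are controlled by (3.4), the first source by (3.14) and (3.3), and the commutator by (3.13). Thus
$$H\lesssim\delta.\tag{3.16}$$

### 3.5 Pointwise decay

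We prove that $P\lesssim Y$. By (3.7), the required bounds hold outside $\mathcal I$ and on any bounded time interval. So fix $t\ge T_0$, where $T_0$ is a large constant. In particular, $3+\kappa t\le2\kappa t$.

For a component of speed $c$, let
$$\mathcal L=c^2\Delta-t^{-2}x^ix^j\partial_i\partial_j.$$
This operator is uniformly elliptic for $r\le8\kappa t$. From $\partial_t=t^{-1}(S-r\partial_r)$ we obtain in that region
$$|\mathcal Lw+\Box_cw|\lesssim t^{-1}|\partial w|_L,\qquad|\nabla\partial_tw|\lesssim|\nabla^2w|+t^{-1}|\partial w|_L.\tag{3.17}$$

For $m\le l\le N_1-2L$,
$$\mathcal N_l\lesssim t^{-1}\big(|\partial u|_l+\langle r\rangle^{-1}|u|_l\big).\tag{3.18}$$
Indeed, in $|\partial u|_m|u|_l$ we bound the first factor by means of $P$ on $\mathcal I$, and the second factor by (3.7) outside $\mathcal I$.

Combining (3.2), (3.8), (3.17) and (3.18), we get, for $\Gamma=\partial^\beta Z^\alpha$ of weight at most $l-L$,
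$$|\mathcal L\Gamma u|\lesssim t^{-1}\big(|\partial u|_l+\langle r\rangle^{-1}|u|_l\big)+|\partial^\beta G_\alpha|\qquad(r\le8\kappa t).\tag{3.19}$$

Put $\omega_\theta=t^{-1}(t/\langle r\rangle)^\theta$. Let $\mathbf P(\theta,n)$ be the statement that $|u|_n\lesssim Y\omega_\theta$ for $r\le8\kappa t$. In the next two lemmas, $N_1-16L\le n\le N_1-2L$ and $0\le\theta\le5/4$.

**Lemma 7.** *$\mathbf P(\theta,n)$ implies $|\partial u|_{n-5L}\lesssim Y\omega_\theta/\langle r\rangle$ on $\mathcal I$.*

*Proof.* This is immediate for $r\le8$. Let $8\le R\le2\kappa t$ and $W=Y\omega_\theta(R)$. Choose $\varphi$ equal to $1$ on $R/3\le r\le3R$ and supported in $R/4<r<4R$, with $|\nabla\varphi|\lesssim1/R$. Set $J=\|\varphi|\partial u|_{n-2L}\|_2$.

Let $w=\Gamma u$ with $\operatorname{wt}\Gamma\le n-2L$. We have the identity
$$t^2\partial_t^2w=(r\partial_r)^2w+r\partial_r(w-2Sw)+(S^2-S)w.$$
In the term $B\partial^2w$, we instead substitute $\partial_t^2w=t^{-1}(S-r\partial_r)\partial_tw$. By (3.8) and (3.18), on the support of $\varphi$,
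$$-c_I^2\Delta w^I+t^{-2}(r\partial_r)^2w^I=t^{-2}r\partial_r(2Sw^I-w^I)+(\widetilde B\,\nabla\partial w)^I+O\big(t^{-1}|\partial u|_{n-2L}+R^{-2}W\big),$$
where $|\widetilde B|+|\nabla\widetilde B|\lesssim1/t$.

Multiply by $\varphi^2w^I$ and integrate by parts once in each explicit term. Use $r/t\le c_I/2$, $|w|+|Sw|\lesssim W$, and $|\partial_tw|\lesssim|\nabla w|+W/t$. Summing over $\Gamma$ and $I$ gives
$$J^2\lesssim RWJ+R^2W^2+t^{-1}J^2.$$
For large $T_0$, it follows that $J\lesssim RW$.

Let $\mathcal A=\{R/2<r<2R\}$. The interior $H^2$ estimate for $\mathcal L$, with (3.19) and (3.17), gives $\|\nabla\partial\Gamma u\|_{L^2(\mathcal A)}\lesssim W$ for $\operatorname{wt}\Gamma\le n-3L$. Finally, apply
$$\sup_{r=R}|h|\lesssim R^{-2}\|\Omega^{\le2}h\|_{L^2(\mathcal A)}+R^{-1}\|\nabla\Omega^{\le2}h\|_{L^2(\mathcal A)}$$
to $h=\partial\Gamma u$ with $\operatorname{wt}\Gamma\le n-5L$. This gives $|h|\lesssim W/R$. ∎

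**Lemma 8.** *If $(\theta,\theta')$ is $(\frac54,\frac14)$ or $(\frac14,0)$, then $\mathbf P(\theta,n)$ implies $\mathbf P(\theta',n-7L)$.*

*Proof.* For $0<|a|\le1$ and $r\le ct$, a direct computation gives
$$-a^{-1}\mathcal L\langle r\rangle^{-a}=\langle r\rangle^{-a-4}\Big[c^2\big(4+(2-a)r^2\big)-\frac{r^2}{t^2}\big(1-(a+1)r^2\big)\Big]\ge c^2\langle r\rangle^{-a-2}.$$
In the two cases, respectively, put
$$\Phi=t^{-3/4}\langle r\rangle^{-1/4},\qquad\Phi=t^{-1}\big(2+\langle r\rangle^{-1}-(\langle r\rangle/t)^{3/4}\big).$$
On $\mathcal I$ we then have $\Phi\approx\omega_{\theta'}$ and
$$-\mathcal L\Phi\gtrsim t^{-1}\langle r\rangle^{-1}\omega_\theta+t^{\theta'-1}\mathbf 1_{r\le2}.$$

We prove $|\partial^\beta Z^\alpha u|\lesssim Y\Phi$ on $\mathcal I$, for weights at most $n-7L$, by induction on $k=|\alpha|$. On the outer boundary $r=3+\kappa t$ this holds by (3.7).

Let $\Gamma=\partial^\beta Z^\alpha$ have $|\alpha|=k$ and weight at most $n-7L+1$. The terms of $\partial^\beta G_\alpha$ contain fewer than $k$ fields $Z$ and have weight at most $n-7L$. So they are $O(Yt^{\theta'-1})$ by induction. By (3.19) and Lemma 7,
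$$|\mathcal L\Gamma u|\lesssim Y\big(t^{-1}\langle r\rangle^{-1}\omega_\theta+t^{\theta'-1}\mathbf 1_{r\le2}\big)\lesssim-Y\mathcal L\Phi\qquad\text{on }\mathcal I.\tag{3.20}$$

First take $\Gamma=\partial_t^jZ^\alpha$. Then $\Gamma u$ vanishes on $\partial K$, and the maximum principle gives $|\Gamma u|\lesssim Y\Phi$.

Next, on $\mathcal O_2$ we have $|(\mathcal L-c^2\Delta)\Gamma u|\lesssim Yt^{\theta-3}$. Hence $|\Delta\Gamma u|\lesssim Yt^{\theta'-1}$ there for every $\Gamma$ in (3.20). If $j+l+Lk\le n-7L$, Dirichlet elliptic regularity gives
$$\|\partial_t^jZ^\alpha u\|_{H^{l+3}(\mathcal O_{3/2})}\lesssim\|\Delta\partial_t^jZ^\alpha u\|_{H^{l+1}(\mathcal O_2)}+\|\partial_t^jZ^\alpha u\|_{L^2(\mathcal O_2)}\lesssim Yt^{\theta'-1}.$$
Since $H^{l+3}\subset C^l$, every $\Gamma$ with $k$ fields $Z$ and weight at most $n-7L$ satisfies $|\Gamma u|\lesssim Y\Phi$ on $\partial K$. A second application of the maximum principle to (3.20) completes the induction. Outside $\mathcal I$, use (3.7). ∎

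Estimate (3.7) gives $\mathbf P(\frac54,N_1-2L)$. Two applications of Lemma 8 give $\mathbf P(0,N_1-16L)$. Lemma 7 then gives $|\partial u|_{N_1-21L}\lesssim Y/(t\langle r\rangle)$ on $\mathcal I$. Since $m\le N_1-21L$, we have $P\lesssim Y$. With (3.13) and (3.16), this proves (3.5).

### 3.6 Conclusion

The quantity $X$ is continuous in $T$ and is $O(\varepsilon)$ at $T=0$. By (3.5), $X\lesssim\varepsilon$ on $[0,T_*)$ when $\varepsilon$ is small. The continuation criterion gives $T_*=\infty$.

For general data, multiply $(f,g)$ by $1-\zeta(r/j)$, $j\ge2$. This preserves compatibility and increases (1.2) by at most a factor independent of $j$. By the finite domain of dependence, the corresponding global solutions eventually agree on each compact set. Their limit is the unique global solution, and it satisfies $|u|\lesssim\varepsilon/\rho$. This proves (b).

Sobolev embedding shows that (b) implies (c).

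## 4. Blow-up

### 4.1 Quasimodes

**Lemma 9.** *If (a) fails, there are $R_1>1$, a sequence $\lambda\to\infty$, and real functions $\phi=\phi_\lambda$ supported in $r\le R_1$, belonging to the domains of all powers of the Dirichlet Laplacian, such that*
$$\|\phi\|_2=1,\qquad\|\phi\|_{H^k}\le C_k\lambda^k,\qquad\|(\Delta+\lambda^2)\phi\|_2=O(\lambda^{-\infty}).$$

*Proof.* There are $R>1$, a sequence $\lambda\to\infty$, and outgoing solutions $U=\mathcal R(\lambda)F$ with
$$\operatorname{supp}F\subset\{r\le R\},\qquad\|U\|_{L^2(\mathcal O_{2R})}=1,\qquad\|F\|_2=O(\lambda^{-\infty}).$$
For $r>R$, expand $r^{3/2}U$ in orthonormal spherical harmonics. Each coefficient has the form $h_\ell=a_\ell\sqrt r\,H^{(1)}_\nu(\lambda r)$ with $\nu=\nu_\ell\ge1$, and satisfies
$$h_\ell''=\big((\nu^2-\tfrac14)r^{-2}-\lambda^2\big)h_\ell.$$
Green's formula and the Bessel Wronskian give
$$\frac2\pi\sum|a_\ell|^2=\Big|\operatorname{Im}\int F\overline U\Big|=O(\lambda^{-\infty}).$$

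We use two facts from [W, §13.74], valid for $\nu>1/2$. The function $x|H_\nu^{(1)}(x)|^2$ decreases, and $|H_\nu^{(1)}(x)|^2\le\frac2\pi(x^2-\nu^2)^{-1/2}$ for $x>\nu$.

If $\nu\le4R\lambda$, the second fact gives $|h_\ell(r)|^2\lesssim|a_\ell|^2$ for $r\ge5R$.

If $\nu>4R\lambda$, then $y=|h_\ell|^2$ decreases and satisfies $y''\ge\lambda^2y$ on $(R,3R]$. Thus $y(r)\ge y(3R)\cosh\lambda(3R-r)$ there. Consequently $y(r)\lesssim e^{-\lambda R}\int_R^{2R}y$ for $r\ge3R$.

Summing over $\ell$ gives $\|U\|_{L^2(5R<r<8R)}=O(\lambda^{-\infty})$. By elliptic regularity, the same holds in $H^1(6R<r<7R)$. Cut off in this annulus, take the larger of the real and imaginary parts, and normalize. The result has all the stated properties except the higher regularity.

Finally, apply $\eta(\sqrt{-\Delta}/\lambda)$, where $\eta$ is real and even, $\eta(1)=1$, and $\widehat\eta\in C_c^\infty$. By finite propagation speed, the support grows by $O(1/\lambda)$. Since $|\eta(s)-1|\lesssim|s^2-1|$, the function changes by $O(\lambda^{-\infty})$ in $L^2$. The operator commutes with $\Delta$, and elliptic regularity gives the $H^k$ bounds. Normalize again. ∎

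### 4.2 Proof that (c) implies (a)

Assume that (a) fails. Let $\Box=\Box_1$ and $Q_0(a,b)=a_tb_t-\nabla a\cdot\nabla b$. Consider the admissible system
$$\begin{aligned}\Box w&=0,&\Box p&=2Q_0(w,w),&\Box q&=3Q_0(p,w),\\ \Box v&=p\,w_t,&\Box s&=2Q_0(v,v)+\tfrac23v\,q_t,&\Box z&=s_t^2+z_t^2.\end{aligned}\tag{4.1}$$
The equations for $p,q,s$ are satisfied by $p=w^2$, $q=w^3$ and $s=v^2$.

*The data.* Fix any $N\ge6$ and take $\phi$ from Lemma 9. Put
$$a=\lambda^{-N-3},\qquad T=a^{-6}\lambda^2,\qquad w=a\cos(t\sqrt{-\Delta})\phi.$$
Then $\sum_{|\beta|\le N+2}\|\partial^\beta w(t)\|_2\lesssim\lambda^{-1}$ for all $t$.

Let $\vartheta(t)$ be smooth, equal to $0$ for $t\le-1$ and to $1$ for $t\ge-1/2$. Let $v,z$ be the Dirichlet solutions, vanishing for $t\le-1$, of
$$\Box v=\vartheta w^2w_t,\qquad\Box z=\big((v^2)_t\big)^2+z_t^2.$$
For large $\lambda$, the usual energy estimates on a fixed time interval show that $z$ exists up to $t=1$. They also show that the Cauchy data of $(w,w^2,w^3,v,v^2,z)$ at $t=0$ tend to zero in $H^N\times H^N$. These data are supported in $r\le R_1+1$. They are compatible because they come from a smooth solution of (4.1) near $t=0$.

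Suppose that they have a global solution. By linear uniqueness, applied to one equation after another, its first five components are $w,w^2,w^3,v,v^2$. By finite propagation speed, $z$ is supported in $r\le t+R_1+1$.

*Resonant growth.* Since $T$ is a fixed power of $\lambda$, Duhamel's formula shows that $w-a\cos(\lambda t)\phi$ and its time derivative are $O(\lambda^{-\infty})$ in $L^2$ on $[0,T]$. The $L^\infty$ norms of $w,w_t,\phi$ and the $L^2$ norm of $v$ are polynomially bounded there. Hence $y(t)=\langle v(t),\phi\rangle$ satisfies
$$y''+\lambda^2y=-\tfrac14a^3\mu\lambda(\sin\lambda t+\sin3\lambda t)+O(\lambda^{-\infty}),\qquad\mu=\int\phi^4\gtrsim1.$$
Solving this equation, at the times $t_l=l\pi/\lambda\le T$ we find
$$(-1)^ly(t_l)=\tfrac18a^3\mu t_l+O(1).$$
Thus $|y(t_{l+1})-y(t_l)|\gtrsim a^3T$ whenever $T/2\le t_l<t_{l+1}\le T$.

*A test function.* Let $\Psi$ be harmonic in $\mathcal O$, vanish on $\partial K$, and tend to $1$ at infinity. Then $0<\Psi\le1$ in $\mathcal O$. Hopf's lemma gives $\Psi\gtrsim\operatorname{dist}(\cdot,\partial K)$ on $\mathcal O_{R_1}$. The boundary Hardy inequality therefore gives $\|\phi/\Psi\|_2\lesssim\lambda$.

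For real $b,c$ we have $(b-c)^2\le2\big|b|b|-c|c|\big|$. Also $|\partial_t(v|v|)|=|s_t|$. By Cauchy–Schwarz,
$$a^6T^2\lesssim\lambda^2\int_{\mathcal O_{R_1}}\big(v(t_{l+1})-v(t_l)\big)^2\Psi^2\lesssim\lambda^2\int_{t_l}^{t_{l+1}}\!\int_{\mathcal O_{R_1}}|s_t|\Psi.$$
There are $\approx\lambda T$ such intervals. Summing over them and using Cauchy–Schwarz again, we obtain
$$\int_0^T\!\int s_t^2\Psi\gtrsim a^{12}\lambda^{-2}T^5=\lambda^2T^3.\tag{4.2}$$

Put $I(t)=\int z_t\Psi$. Both $z$ and $\Psi$ vanish on $\partial K$, so Green's formula gives
$$I'=\int(s_t^2+z_t^2)\Psi.$$
Since $I(0)=O(1)$, (4.2) yields $I(T)\gtrsim\lambda^2T^3$.

On the other hand, the support of $z$ and Cauchy–Schwarz give $I'\gtrsim t^{-4}I^2$ for $t\ge T$. Integrating over $[T,\infty)$ gives $I(T)\lesssim T^3$. This is a contradiction for large $\lambda$. Since $R_1$ does not depend on $N$, statement (c) fails. Theorem 1 is proved. ∎

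### 4.3 Proof of Theorem 2

Let $\chi\in C_c^\infty(\{|x|<3\})$ equal $1$ for $|x|\le2$. For $T\ge1$, choose $x_T$ with $|x_T|=5T$ and put
$$f=T^{-1}\chi\big((x-x_T)/T\big),\qquad g=T^{-2}\chi\big((x-x_T)/T\big).$$
These data vanish for $r\le2T$, and their norm (1.2) is bounded independently of $T$. The modified norm therefore tends to zero as $T\to\infty$. In the backward light cone with vertex $(T,x_T)$, any smooth solution equals $(T-t)^{-1}$. It cannot be global. ∎

## 5. Proof of Theorem 3

In this section $Z$ ranges only over the fields $\zeta\Omega_{ij}$. The *order* of $\Gamma=\partial^\beta Z^\alpha$ is $|\alpha|+|\beta|$. The sum $|w|_n$ now runs over operators of order at most $n$ with $|\alpha|\le4$. Let $\varepsilon=\|f\|_{H^6}+\|g\|_{H^5}$ and
$$E=\big\||\partial u|_5\big\|_{\mathcal Y^0},\qquad H=\sum_{\operatorname{ord}\Gamma\le4}\|\partial(\zeta_1\Gamma u)\|_{\mathcal Y^{-1/4}},\qquad X=E+H.$$
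At $T=0$, the equation and the support assumption give $X\lesssim_R\varepsilon$. As before, it suffices to prove $X\lesssim\varepsilon+X^2$ when $X$ is small.

By (2.3), $H^1\subset\dot H^{3/4}$, and Sobolev embedding on $\mathcal O_3$,
$$\big\||u|_4+|\partial u|_4\big\|_{L^2(S^3)}\lesssim Xr^{-5/4}\quad(r\ge3),\qquad|u|_2+|\partial u|_2\lesssim X\langle r\rangle^{-5/4}.\tag{5.1}$$

**Nonlinear terms.** Put $\Pi=|u|_4(|\partial u|_2+|\partial^2u|_2)$. For $\operatorname{ord}\Gamma\le5$,
$$|\Gamma Q-B\partial^2\Gamma u|\lesssim X\langle r\rangle^{-5/4}|\partial u|_5+X^2\langle r\rangle^{-5/2}|u|_4+\Pi.\tag{5.2}$$
Indeed, in each Leibniz term the pointwise bound in (5.1) applies to all factors but one. The only exception is $(\Gamma_1\partial^{\le1}u)(\Gamma_2\partial^2u)$ with orders $(3,2)$, which is $O(\Pi)$. If the remaining factor contains a $\partial$, we get the first term of (5.2). Otherwise it is bounded by $|u|_4$, and we get one of the other two.

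For $Q_3$ as in §3.4 and $\operatorname{ord}\Gamma\le4$, the exceptional orders are $(2,2)$, and the same count gives
$$|\Gamma Q_3|\lesssim X^2\langle r\rangle^{-5/2}(|u|_4+|\partial u|_5)+X\langle r\rangle^{-5/4}\Pi.$$

Estimate $\Pi$ by (5.1) and $L^\infty_rL^2_\omega\times L^2_rL^\infty_\omega$ for $r\ge3$, and by $H^1\subset L^4$ on $\mathcal O_3$. Since $2\sigma<5/4$, inequality (2.2) gives, at each time and for the respective ranges of $\Gamma$,
$$\|\langle r\rangle^\sigma(\Gamma Q-B\partial^2\Gamma u)\|_2+\|\langle r\rangle^{\sigma+1/4}\Gamma Q_3\|_2\lesssim X\big\|\langle r\rangle^{-\sigma}|\partial u|_5\big\|_2.\tag{5.3}$$

**Energy.** We use the Metcalfe–Sogge multiplier estimate ([MS3]; for multiple speeds see [MS4, §2] and [MM, §2]). For star-shaped $K$, small symmetric $B$, and $w$ of bounded support vanishing on $\partial K$, it states that
$$\|\partial w\|_{\mathcal Y^0}^2\lesssim\|\partial w(0)\|_2^2+\iint\Big(|\partial w|+\frac{|w|}{\langle r\rangle}\Big)\Big(|(\Box-B\partial^2)w|+\Big(|\partial B|+\frac{|B|}{\langle r\rangle}\Big)|\partial w|\Big).$$
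By (5.1) and (2.2), the terms with $|\partial B|$ and $|B|/\langle r\rangle$ can be absorbed.

Apply the estimate to $\partial_t^jZ^\alpha u$ with $j+|\alpha|\le5$ and $|\alpha|\le4$. Then use (5.3), and (2.5) with $a=0$ and $a=-\sigma$. The commutators $G_\alpha$ are supported in $r\le2$ and are controlled by the part of $E$ with fewer rotations. Induction on $|\alpha|$ gives $E\lesssim\varepsilon+X^2$.

**Fractional energy.** By Lemma 5,
$$H\lesssim\varepsilon+E+\sum_{\operatorname{ord}\Gamma\le4}\|\langle r\rangle^\sigma\zeta_1\Gamma Q\|_{L^2\dot H^{-1/4}}.$$
By (5.3) and (2.1), the term $Q_3$ contributes $O(X^2)$. So does the compactly supported error from replacing $\zeta_1$ by $\zeta_1^2$.

There remain products $ab$, where $a=\zeta_1\partial^i\Gamma_1u$, $b=\zeta_1\nabla^j\partial\Gamma_2u$, $i,j\le1$, and the orders of $\Gamma_1,\Gamma_2$ sum to at most four. As in (3.15),
$$\|a\|_{L^\infty\dot H^{3/4}}+\|\langle r\rangle^{-\sigma}b\|_{L^2\dot H^{-1/4}}\lesssim X.$$
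When $j=1$, the term in which $\nabla$ falls on the weight is handled by (2.1). The bound persists with two more rotations on a factor of order at most two.

Decompose dyadically into annuli $r\approx2^k$. By (2.4) and Lemma 4,
$$\|\langle r\rangle^\sigma ab\|_{L^2\dot H^{-1/4}}\lesssim\sum_{k\ge0}2^{k(2\sigma-5/4)}X^2\lesssim X^2.$$
Thus $X\lesssim\varepsilon+X^2$. Continuity and the continuation criterion prove Theorem 3. ∎
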